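\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{im}
\def\X{{\mathcal X}}

\begin{document}

\title{The exchange property of modules and $\pi$-regular endomorphism rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Since Crawley and J\'onsson introduced the exchange property in 1964 it has been established, one class at a time, for injective, quasi-injective, pure-injective, continuous and automorphism-invariant modules. All of these have semiregular endomorphism rings. Semiregularity has been known since the 1970s to give the finite exchange property, but the full property had been deduced from it only under additional hypotheses, such as Dedekind-finiteness in the work of Nielsen. We prove that no additional hypothesis is needed. More generally, a module has the full exchange property whenever its endomorphism ring is $\pi$-regular modulo the Jacobson radical and idempotents lift. The proof resembles the passage from precovers to covers: one transfinite construction produces a monomorphism, and a second produces an isomorphism.
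\end{abstract}

\section{Introduction and Preliminaries}

Let $R$ be a ring with identity and let $M$ be a right $R$-module. We write endomorphisms on the left, put $E=\End_R(M)$ and denote the Jacobson radical of $E$ by $J$. Background on direct decompositions can be found in \cite{mohamed-90}, and on covers and envelopes in \cite{xu-96}.

Crawley and J\'onsson \cite{crawley-64} introduced the exchange property in order to refine infinite direct decompositions, and asked whether it follows from its finite version. The finite version depends only on the ring $E$ \cite{warfield-72}, and it holds when $E$ is semiregular \cite{nicholson-77} or $\pi$-regular \cite{stock-86}. The full version has been proved for injective \cite{warfield-69}, quasi-injective \cite{fuchs-69}, pure-injective \cite{zimmermann-84}, continuous \cite{mohamed-90} and automorphism-invariant \cite{guil-13} modules. In each case $E$ is semiregular, but each proof uses further structure of the modules concerned. This leaves the problem of whether semiregularity, or even von Neumann regularity, of $E$ is enough by itself.

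The closest earlier work is that of Nielsen \cite{nielsen-07}. He proved the full exchange property when $E$ is semiregular and Dedekind-finite, and obtained variants for regular and $\pi$-regular rings under other restrictions on $M$. When $E$ is strongly $\pi$-regular he proved the countable exchange property. As far as we are aware, without such restrictions even the countable exchange property has not been known for regular $E$. We solve the problem for all of these rings at once: if $E/J$ is $\pi$-regular and idempotents lift modulo $J$, then $M$ has the full exchange property. The question of Crawley and J\'onsson for arbitrary modules is not treated here.

Our strategy has a parallel in the theory of covers. Following Enochs \cite{enochs-81} and Xu \cite{xu-96}, Bailey and Renshaw \cite[Lemmas 4.9, 4.10 and Theorem 4.11]{bailey-14} turn a precover of an act into a cover in two stages. The first is a transfinite construction that aims only at monomorphisms, and relies on the fact that an equation in a directed colimit already holds at some term of the system. Surjectivity is postponed to a second stage, which uses a well-ordered ascending chain of subobjects. We use no result about acts, but our proof has two similar stages. A transfinite construction of idempotents, as in \cite{nielsen-07}, naturally ends in an endomorphism that is injective but need not be surjective. Instead of assuming this difficulty away, we remove it by means of a second chain.

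The remainder of this section contains definitions and two known lemmas. In Section 2 we reduce the problem modulo the radical. The first stage of the construction occupies Section 3, and the second stage and the main theorem are in Section 4. Section 5 specialises the theorem to particular classes of rings, and to modules arising from covers and envelopes.

\bigskip

The module $M$ has the {\em (full) exchange property} if, whenever
$$
A=M'\oplus N=\bigoplus_{i\in I}A_i\quad\text{with }M'\cong M,
$$
there are submodules $A_i'\subseteq A_i$ with $A=M'\oplus\bigoplus_{i\in I}A_i'$. Restricting to finite or countable sets $I$ gives the {\em finite} or {\em countable} exchange property.

A ring $S$ is {\em $\pi$-regular} if for each $a\in S$ there exist $n\ge1$ and $b\in S$ with $a^nba^n=a^n$, and it is {\em regular} if we can always take $n=1$. It is {\em semi-$\pi$-regular} (respectively {\em semiregular}) if its quotient by the Jacobson radical is $\pi$-regular (respectively regular) and idempotents lift modulo the radical. The radical of a $\pi$-regular ring contains no non-zero idempotent, so it is nil, and idempotents lift modulo nil ideals. Hence $\pi$-regular rings are semi-$\pi$-regular.

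Let $S$ be a ring and let $V$ be a faithful left $S$-module. We regard the elements of $S$ as additive maps on $V$, and their kernels and images are always taken in $V$. A family $(f_i)_{i\in I}$ in $S$ is {\em summable} if for each $v\in V$ only finitely many $f_iv$ are non-zero. In this case $\sum_if_i$ is a well-defined additive map on $V$, and every family $(r_if_i)_{i\in I}$ with $r_i\in S$ is also summable. We call a summable family $(f_i)_{i\in I}$ a {\em resolution} in $S$ if
\begin{enumerate}
\item $\sum_if_i=1$; and
\item $\sum_ir_if_i\in S$ for every family $(r_i)_{i\in I}$ in $S$.
\end{enumerate}
When $S=E$ and $V=M$, the second condition is automatic. An {\em orthogonal refinement} of a resolution $(f_i)_{i\in I}$ is a family of pairwise orthogonal idempotents $\varepsilon_i\in Sf_i$ with $\sum_i\varepsilon_i=1$.

The following criterion is due to Zimmermann-Huisgen and Zimmermann, who also prove its converse.

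\begin{lemma}[{\cite{zimmermann-84}}]\label{criterion}
Let $M$ be a module. If every resolution in $E$ has an orthogonal refinement then $M$ has the exchange property.
\end{lemma}

\begin{proof}
Suppose that $A=M\oplus N=\bigoplus_iA_i$, with projections $p:A\to M$ and $\pi_i:A\to A_i$. The maps $f_i=p\pi_i|_M$ form a resolution. Let $\varepsilon_i=r_if_i$ be an orthogonal refinement, so that $M=\bigoplus_i\varepsilon_iM$. Define $q_i:A_i\to\varepsilon_iM$ by $q_i=\varepsilon_ir_ip|_{A_i}$, and let $q=\bigoplus_iq_i:A\to M$. Then $q|_M=\sum_i\varepsilon_ir_if_i=1$, and so
$$
A=M\oplus\ker q=M\oplus\bigoplus_i\ker q_i. \qedhere
$$
\end{proof}

We shall also need two standard facts about idempotents (compare \cite{nicholson-77}).

\begin{lemma}\label{lifting}
Let $E$ be a semi-$\pi$-regular ring with radical $J$.
\begin{enumerate}
\item If $x^2-x\in J$ then there is an idempotent $e\in Ex$ with $e-x\in J$.
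\item If $a\notin J$ then $Ea$ contains a non-zero idempotent.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose an idempotent $g$ with $g-x\in J$. Then $u=1+x-g$ lies in $1+J$, so it is a unit, and $gu=gx$. Take $e=u^{-1}gu=u^{-1}gx$.

(2) Since $E/J$ has zero radical it has no non-zero nil left ideal. Hence some $c\in Ea$ is not nilpotent modulo $J$. Choose $n$ and $b$ with $c^nbc^n-c^n\in J$. Then $x=bc^n$ is a non-zero idempotent modulo $J$, and we can apply (1).
\end{proof}

\section{Summable Families and the Radical}

The ring $E/J$ does not in general act on $M$, so we must find another module on which to interpret infinite sums. Reduction modulo the radical is also used in \cite{nielsen-07}. We give a complete proof of the form that we require.

\begin{lemma}\label{faithful}
Let $M$ be a module with $E$ semi-$\pi$-regular, and let $V$ be the left $E$-module
$$
V=\bigoplus_{m\in M}Em/Jm.
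$$
Then $V$ is a faithful $E/J$-module. If $(x_i)_{i\in I}$ is a summable family in $E$, then its image in $E/J$ is summable on $V$, and $\sum_ix_i\in E$ acts on $V$ as the sum of the actions of the $x_i$.
\end{lemma}

\begin{proof}
Clearly $JV=0$. Suppose that $a\notin J$ and that $aV=0$. By Lemma~\ref{lifting} there is a non-zero idempotent $e=ra$. Choose $0\ne m\in eM$. Since $am\in Jm$ we have $m=ram\in Jm$, say $m=jm$ with $j\in J$. This is impossible because $1-j$ is a unit. Hence the annihilator of $V$ is $J$.

The remaining assertions hold on each $Em\subseteq M$. They therefore hold on its quotient $Em/Jm$, and so on the direct sum $V$.
\end{proof}

The next observation will be used twice to recognise orthogonal families.

\begin{lemma}\label{recognition}
Let $S$ be a ring, let $V$ be a faithful $S$-module and let $(g_i)_{i\in I}$ be a summable family in $S$. Suppose that the sum of the subgroups $g_iV$ is direct and that $G=\sum_ig_i$ is a unit of $S$. Then the elements $G^{-1}g_i$ are pairwise orthogonal idempotents with sum $1$.
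\end{lemma}

\begin{proof}
Since $G$ is onto, $V=\bigoplus_ig_iV$. If $\pi_i$ are the projections of this decomposition then $\pi_iG=g_i$, and so $G^{-1}g_i=G^{-1}\pi_iG$.
\end{proof}

\begin{proposition}\label{reduction}
Let $M$ be a module with $E$ semi-$\pi$-regular, let $V$ be as in Lemma~\ref{faithful} and let $(f_i)_{i\in I}$ be a resolution in $E$. Then its image $(\bar f_i)_{i\in I}$ is a resolution in $E/J$ with respect to $V$. If $(\bar f_i)$ has an orthogonal refinement then so does $(f_i)$.
\end{proposition}

\begin{proof}
The first assertion follows on applying Lemma~\ref{faithful} to the families $(r_if_i)$.

Choose $x_i\in Ef_i$ whose images form an orthogonal refinement of $(\bar f_i)$. By Lemma~\ref{lifting} there are idempotents $e_i\in Ex_i\subseteq Ef_i$ with $e_i-x_i\in J$. The family $(e_i)$ is summable on $M$. By Lemma~\ref{faithful} its sum $u$ acts as the identity on $V$, so $u\in1+J$ is a unit.

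We claim that the sum of the submodules $e_iM$ is direct. Suppose that $I_0\subseteq I$ is finite and that $\sum_{i\in I_0}m_i=0$ with $m_i\in e_iM$. Applying each $e_j$ gives
$$
m_j+\sum_{i\in I_0\setminus\{j\}}e_je_im_i=0\qquad(j\in I_0).
$$
Now $e_je_i\in J$ for $i\ne j$, so the matrix of this system is congruent to the identity modulo the radical of the ring of $I_0\times I_0$ matrices over $E$. It is therefore invertible, and every $m_i$ is zero. By Lemma~\ref{recognition}, $(u^{-1}e_i)_{i\in I}$ is an orthogonal refinement of $(f_i)$.
\end{proof}

\section{Triangular families and monomorphisms}

From now on the index set of a resolution is taken to be an ordinal $\kappa$. We begin with two consequences of $\pi$-regularity.

\begin{lemma}\label{index-one}
Let $S$ be a $\pi$-regular ring, let $V$ be a faithful $S$-module and let $a\in S$ satisfy $\ker a^2=\ker a$. Then there is an idempotent $z\in Sa$ with $\ker z=\ker a$. In particular, every injective element of $S$ has a left inverse in $S$.
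\end{lemma}

\begin{proof}
We have $\ker a^n=\ker a$ for all $n\ge1$. Choose $n$ and $b$ with $a^nba^n=a^n$ and put $z=ba^n$. If $a$ is injective then $z$ is an injective idempotent, so $z=1$.
\end{proof}

\begin{lemma}\label{step}
Let $S$ be a $\pi$-regular ring and let $V$ be a faithful $S$-module. Let $y\in S$ be an idempotent, put $K=yV$ and let $x\in yS$. Then there is an idempotent $e\in Sx$ such that $eV\subseteq K$ and such that $1-x$ maps $K\cap\ker e$ injectively into itself.
\end{lemma}

\begin{proof}
Put $a=xy\in ySy$. Since $yx=x$ we have $a^k=x^ky$ for all $k\ge1$. Choose $n$ and $c$ with $a^nca^n=a^n$. We may replace $c$ by $ycy$, and then $b=ca^nc$ satisfies
$$
b\in ySy,\qquad a^nba^n=a^n,\qquad ba^nb=b.
$$
Let $e=bx^n$. Then $eV\subseteq K$ and $e^2=bx^nybx^n=ba^nbx^n=e$. For $v\in K$ we have $ev=ba^nv$, which vanishes if and only if $a^nv=0$. Hence
$$
K\cap\ker e=\{v\in K:x^nv=0\}.
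$$
This subgroup is invariant under $x$, and $x$ is nilpotent on it. The result follows.
\end{proof}

Call a family of idempotents $(e_\alpha)_{\alpha<\lambda}$ {\em triangular} if $e_\beta e_\alpha=0$ whenever $\beta<\alpha$. Families of this kind are also central to \cite{nielsen-07}. What matters for us is that {\em every} partial sum of such a family satisfies the hypothesis of Lemma~\ref{index-one}.

\begin{lemma}\label{triangular}
Let $S$ be a $\pi$-regular ring, let $V$ be a faithful $S$-module and let $(f_\alpha)_{\alpha<\kappa}$ be a resolution in $S$. Suppose that $\lambda\le\kappa$ and that $(e_\alpha)_{\alpha<\lambda}$ is a triangular family with $e_\alpha\in Sf_\alpha$. Let $I\subseteq\lambda$ and put $\Phi=\sum_{\alpha\in I}e_\alpha$. Then $\Phi\in S$, and there is an idempotent $z\in S\Phi$ with
$$
\ker z=\ker\Phi=\bigcap_{\alpha\in I}\ker e_\alpha.
$$
\end{lemma}

\begin{proof}
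That $\Phi\in S$ is part of the definition of a resolution. Let $v\in V$, and suppose that $e_\alpha v\ne0$ for some $\alpha\in I$. If $\beta$ is the least such index then, by triangularity,
$$
e_\beta\Phi v=e_\beta v\ne0. \eqno(1)
$$
In particular $\Phi v\ne0$, and so $\ker\Phi=\bigcap_{\alpha\in I}\ker e_\alpha$.

Equation (1) also shows that if $v$ lies outside this intersection then so does $\Phi v$. Hence $\ker\Phi^2=\ker\Phi$, and Lemma~\ref{index-one} applies.
\end{proof}

We can now carry out the first stage. The idea is to keep the tail $\sum_{\beta\ge\alpha}f_\beta$ left invertible on the part of $V$ that the earlier idempotents have not yet detected. Left inverses need not converge at a limit ordinal. We therefore carry through the induction a statement about injectivity, which does pass to limits, and use it to obtain a new left inverse at each step.

\begin{proposition}\label{first-stage}
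Let $S$ be a $\pi$-regular ring, let $V$ be a faithful $S$-module and let $(f_\alpha)_{\alpha<\kappa}$ be a resolution in $S$. Then there is a triangular family $(e_\alpha)_{\alpha<\kappa}$ with $e_\alpha\in Sf_\alpha$ and $\bigcap_{\alpha<\kappa}\ker e_\alpha=0$.
\end{proposition}

\begin{proof}
For $\alpha\le\kappa$ put $F_\alpha=\sum_{\alpha\le\beta<\kappa}f_\beta\in S$, so that $F_0=1$ and $F_\kappa=0$. We choose the $e_\alpha$ by transfinite recursion. Once the $e_\beta$ with $\beta<\alpha$ have been chosen, write
$$
K_\alpha=\bigcap_{\beta<\alpha}\ker e_\beta,\qquad
\Theta_\alpha=\sum_{\beta<\alpha}F_\beta e_\beta.
$$
Here $\Theta_\alpha\in S$, since $F_\beta e_\beta\in Sf_\beta$, and $\Theta_\alpha K_\alpha=0$. We shall ensure that $e_\alpha V\subseteq K_\alpha$ for $\alpha<\kappa$, which makes the family triangular, and that the following holds for all $\alpha\le\kappa$.
\begin{itemize}
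\item[$(*_\alpha)$] If $v\in K_\alpha$, $w\in V$ and $F_\alpha v+\Theta_\alpha w=0$, then $v=0$ and $w\in K_\alpha$.
\end{itemize}
Condition $(*_0)$ holds because $K_0=V$, $F_0=1$ and $\Theta_0=0$.

\smallskip

Suppose first that $\alpha<\kappa$ and that $(*_\alpha)$ holds. By Lemma~\ref{triangular} there is an idempotent $y\in S$ with $yV=K_\alpha$. Put
$$
h=F_\alpha y+\Theta_\alpha\in S.
$$
If $hw=0$ then $(*_\alpha)$ gives $yw=0$ and $w\in K_\alpha$, whence $w=yw=0$. So $h$ is injective, and by Lemma~\ref{index-one} there exists $\ell\in S$ with $\ell h=1$. Since $\Theta_\alpha y=0$ we have $hy=F_\alpha y$ and $h(1-y)=\Theta_\alpha$. Therefore $t=y\ell$ satisfies
$$
tF_\alpha y=y,\qquad t\Theta_\alpha=0. \eqno(2)
$$
Apply Lemma~\ref{step} to $y$ and $x=tf_\alpha$, and let $e_\alpha$ be the resulting idempotent. Then $e_\alpha\in Sf_\alpha$ and $e_\alpha V\subseteq K_\alpha$, and $1-x$ maps $K_{\alpha+1}$ injectively into itself.

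To check $(*_{\alpha+1})$, let $v\in K_{\alpha+1}$ and $w\in V$ satisfy $F_{\alpha+1}v+\Theta_{\alpha+1}w=0$, that is,
$$
(F_\alpha-f_\alpha)v+\Theta_\alpha w+F_\alpha e_\alpha w=0. \eqno(3)
$$
Both $v$ and $e_\alpha w$ belong to $yV$. On applying $t$ to (3) and using (2) we obtain
$$
(1-x)v+e_\alpha w=0.
$$
The first term lies in $K_{\alpha+1}\subseteq\ker e_\alpha$, so applying $e_\alpha$ gives $e_\alpha w=0$. Consequently $(1-x)v=0$ and so $v=0$. Equation (3) now reads $\Theta_\alpha w=0$, and $(*_\alpha)$ gives $w\in K_\alpha$. Hence $w\in K_{\alpha+1}$.

\smallskip

Now suppose that $\lambda\le\kappa$ is a limit ordinal and that $(*_\alpha)$ holds for all $\alpha<\lambda$. Let $v\in K_\lambda$ and $w\in V$ satisfy $F_\lambda v+\Theta_\lambda w=0$. By summability there exists $\alpha<\lambda$ such that $f_\beta v=f_\beta w=0$ whenever $\alpha\le\beta<\lambda$. For these $\beta$ we also have $e_\beta w=0$. Therefore $F_\alpha v=F_\lambda v$ and $\Theta_\alpha w=\Theta_\lambda w$. Since $v\in K_\alpha$, condition $(*_\alpha)$ gives $v=0$ and $w\in K_\alpha$, and so $w\in K_\lambda$. This proves $(*_\lambda)$ and completes the recursion.

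\smallskip

Finally, $F_\kappa=0$, so taking $w=0$ in $(*_\kappa)$ shows that $K_\kappa=0$.
\end{proof}

By Lemma~\ref{triangular} the sum of the family just constructed is a monomorphism. If this sum is onto then Lemma~\ref{recognition} gives an orthogonal refinement. However, such a sum can fail to be onto even in the simplest of regular rings.

\begin{example}\label{shift}
Let $V$ be a vector space with basis $v_0,v_1,\ldots$ and let $S$ be its ring of linear maps. For $v=\sum_k\xi_kv_k$ define $e_nv=(\xi_n-\xi_{n-1})v_n$, where $\xi_{-1}=0$. Then $(e_n)_{n<\omega}$ is a summable triangular family. Its sum sends $v_n$ to $v_n-v_{n+1}$, so it is injective, but its image does not contain $v_0$. Notice that the idempotents $e_1,e_2,\ldots$ already have no common non-zero null vector, so that $e_0$ is redundant.
\end{example}

\section{Orthogonal Families and Exchange}

The redundancy in Example~\ref{shift} becomes visible when a vector is classified by the {\em last} idempotent that detects it, rather than the first. This is the usual echelon form of linear algebra, and Lemma~\ref{triangular} allows us to imitate it inside $S$.

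\begin{proposition}\label{second-stage}
Let $S$ be a $\pi$-regular ring and let $V$ be a faithful $S$-module. Then every resolution in $S$ has an orthogonal refinement.
\end{proposition}

\begin{proof}
Let $(f_\alpha)_{\alpha<\kappa}$ be a resolution and let $(e_\alpha)_{\alpha<\kappa}$ be given by Proposition~\ref{first-stage}. For $\alpha\le\kappa$ put
$$
V_\alpha=\bigcap_{\alpha\le\beta<\kappa}\ker e_\beta,\qquad
\Psi_\alpha=\sum_{\alpha\le\beta<\kappa}e_\beta.
$$
We then have an ascending chain
$$
0=V_0\subseteq V_1\subseteq\ldots\subseteq V_\alpha\subseteq\ldots\subseteq V_\kappa=V.
$$
Each element of $V$ is annihilated by all but finitely many $e_\beta$, so $V_\lambda=\bigcup_{\alpha<\lambda}V_\alpha$ for every limit ordinal $\lambda\le\kappa$.

By Lemma~\ref{triangular} there are idempotents $z_\alpha=s_\alpha\Psi_\alpha$, with $s_\alpha\in S$, such that $\ker z_\alpha=V_\alpha$. For $\alpha<\kappa$ put $N_\alpha=z_\alpha V_{\alpha+1}$. Since $\ker z_\alpha\subseteq V_{\alpha+1}$ we have
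$$
V_{\alpha+1}=V_\alpha\oplus N_\alpha,
$$
and it follows by transfinite induction that $V=\bigoplus_{\alpha<\kappa}N_\alpha$. The element $p_\alpha=z_\alpha(1-z_{\alpha+1})$ of $S$ maps $V$ into $N_\alpha$ and fixes $N_\alpha$ pointwise. Define
$$
g_\alpha=p_\alpha s_\alpha e_\alpha\in Sf_\alpha,\qquad G=\sum_{\alpha<\kappa}g_\alpha\in S.
$$
As $g_\alpha V\subseteq N_\alpha$, the sum of the subgroups $g_\alpha V$ is direct. It remains to show that $G$ is a unit.

\smallskip

Let $v\in N_\alpha$. If $\beta>\alpha$ then $e_\beta v=0$, and so $g_\beta v=0$. For the same reason $e_\alpha v=\Psi_\alpha v$, and so $g_\alpha v=p_\alpha z_\alpha v=v$. If $\beta<\alpha$ then $g_\beta v\in N_\beta\subseteq V_\alpha$. Hence
$$
Gv-v\in V_\alpha\qquad\text{for all }v\in N_\alpha. \eqno(4)
$$
We claim that $G$ maps $V_\alpha$ bijectively onto itself for every $\alpha\le\kappa$. This is trivial for $\alpha=0$. If it holds for $\alpha$, then by (4) the map $G$ preserves $V_{\alpha+1}$ and induces the identity on $V_{\alpha+1}/V_\alpha$, so it holds for $\alpha+1$. At a limit ordinal the claim follows on taking unions.

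Thus $G$ is a bijection of $V$. By Lemma~\ref{index-one} it has a left inverse in $S$, which must be its two-sided inverse. By Lemma~\ref{recognition}, $(G^{-1}g_\alpha)_{\alpha<\kappa}$ is an orthogonal refinement of $(f_\alpha)_{\alpha<\kappa}$.
\end{proof}

Putting the pieces together gives the main result.

\begin{theorem}\label{main}
Let $R$ be a ring and let $M$ be an $R$-module whose endomorphism ring is semi-$\pi$-regular. Then $M$ has the full exchange property.
\end{theorem}

\begin{proof}
Let $(f_i)$ be a resolution in $E$. By Proposition~\ref{reduction} its image is a resolution in the $\pi$-regular ring $E/J$, with respect to the faithful module of Lemma~\ref{faithful}. This image has an orthogonal refinement by Proposition~\ref{second-stage}, and so $(f_i)$ has one by Proposition~\ref{reduction}. The result follows from Lemma~\ref{criterion}.
\end{proof}

If $M$ has the finite exchange property then $E$ is an exchange ring \cite{warfield-72}, and in an exchange ring idempotents lift modulo every left ideal \cite{nicholson-77}. The question of Crawley and J\'onsson therefore has the following answer for our class of modules.

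\begin{corollary}
Let $M$ be a module such that $E/J$ is $\pi$-regular. The following are equivalent.
\begin{enumerate}
\item $M$ has the full exchange property;
\item $M$ has the finite exchange property;
\item idempotents of $E$ lift modulo $J$.
\end{enumerate}
\end{corollary}

\section{Semiregular Rings, Covers and Envelopes}

We now record some special cases of Theorem~\ref{main}. Recall that $M$ is a {\em Fitting module} if for each $a\in E$ there exists $n\ge1$ with $M=\ker a^n\oplus\im a^n$. This is the module-theoretic form of the strong $\pi$-regularity of $E$.

\begin{corollary}\label{classes}
Let $M$ be a module. Each of the following conditions implies that $M$ has the full exchange property.
\begin{enumerate}
\item $E$ is von Neumann regular;
\item $E$ is semiregular;
\item $M$ is a Fitting module;
\item $E$ is an algebraic algebra over a field.
\end{enumerate}
\end{corollary}

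\begin{proof}
Cases (1) and (2) are immediate. In case (3), $a^n$ restricts to an automorphism of $\im a^n$. If $b$ is the inverse of this automorphism, extended by zero on $\ker a^n$, then $a^nba^n=a^n$. In case (4) each $a$ satisfies $a^n=a^{n+1}q(a)$ for some $n\ge1$ and some polynomial $q$, and then $a^n=a^nq(a)^na^n$. In both cases $E$ is $\pi$-regular.
\end{proof}

Part (2) gives a single proof for injective, quasi-injective, pure-injective, continuous and automorphism-invariant modules. It also applies whenever $E$ is a strong exchange ring in the sense of Cort\'es-Izurdiaga and Guil Asensio, since they prove that these rings are semiregular \cite{cortes-23}. Part (3) raises Nielsen's result on strongly $\pi$-regular endomorphism rings from countable index sets to arbitrary ones.

\medskip

Many semiregular endomorphism rings come from classes that are closed under directed colimits. A ring $S$ is {\em right cotorsion} if $\Ext^1_S(F,S)=0$ for all flat right $S$-modules $F$. Guil Asensio and Herzog \cite{guil-04} proved that a ring which is cotorsion on either side is semiregular. Combining this with a standard adjunction argument we obtain

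\begin{proposition}\label{cotorsion}
Let $\X$ be a class of right $R$-modules closed under isomorphisms, finite direct sums and directed colimits. If $M\in\X$ and $\Ext^1_R(X,M)=0$ for all $X\in\X$, then $M$ has the full exchange property.
\end{proposition}

\begin{proof}
Let $F$ be a flat right $E$-module and let $0\to K\to P\to F\to0$ be exact with $P$ free. By Lazard's theorem $F$ is a directed colimit of finitely generated free modules, so $F\otimes_EM\in\X$. Since $F$ is flat, the sequence
$$
0\to K\otimes_EM\to P\otimes_EM\to F\otimes_EM\to0
$$
is exact. By hypothesis, the map $\Hom_R(P\otimes_EM,M)\to\Hom_R(K\otimes_EM,M)$ is then onto. By adjunction this is the map $\Hom_E(P,E)\to\Hom_E(K,E)$, and so $\Ext^1_E(F,E)=0$. Hence $E$ is right cotorsion, and so semiregular, and Corollary~\ref{classes} applies.
\end{proof}

Recall that an {\em $\X$-precover} of $A$ is a map $g:C\to A$, with $C\in\X$, through which every map from a member of $\X$ to $A$ factors. It is an {\em $\X$-cover} if, in addition, every endomorphism $f$ of $C$ with $gf=g$ is an automorphism. Envelopes are defined dually.

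\begin{corollary}
Let $\X$ be a class of modules closed under isomorphisms, extensions and directed colimits. Suppose that $A$ has an epimorphic $\X$-precover and that $\Ext^1_R(X,A)=0$ for all $X\in\X$. Then $A$ has an $\X$-cover $C\to A$, and $C$ has the full exchange property.
\end{corollary}

\begin{proof}
For a class closed under directed colimits, every module with a precover has a cover \cite{enochs-81,xu-96}. The cover $g:C\to A$ is onto, because the given precover factors through it. Since $\X$ is closed under extensions, Wakamatsu's lemma \cite[Lemma 2.1.1]{xu-96} gives $\Ext^1_R(X,\ker g)=0$ for all $X\in\X$. Hence $\Ext^1_R(X,C)=0$ for all $X\in\X$, and we can apply Proposition~\ref{cotorsion}.
\end{proof}

Under the hypotheses of our last corollary, Guil Asensio, Keskin T\"ut\"unc\"u and Srivastava \cite{guil-15} showed that $\End_R(M)$ is semiregular, and deduced from this the finite exchange property. Corollary~\ref{classes} now gives the full property with no further assumption on the class $\X$.

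\begin{corollary}
Let $\X$ be a class of modules closed under isomorphisms and let $u:M\to X$ be a monomorphic $\X$-envelope. Suppose that $\End_R(X)$ is semiregular and that its quotient by the radical is right self-injective. If $u(M)$ is invariant under every automorphism of $X$, then $M$ has the full exchange property.
\end{corollary}

\medskip

One case raised in \cite{nielsen-07} is not decided by these methods. Nielsen showed that a cohopfian module with the finite exchange property has the countable exchange property, and left the full property open. Theorem~\ref{main} settles this when $E/J$ is $\pi$-regular. In general we do not know how to replace Lemmas~\ref{step} and~\ref{triangular}.

\end{document}
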